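\documentclass[11pt,reqno]{amsart}

\usepackage[text={155mm,225mm},centering]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\DeclareMathAlphabet{\mathpzc}{OT1}{pzc}{m}{it}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{convention}{Convention}

\newcommand{\ac}{\textup{!`}}
\newcommand{\Om}{\widehat{\mathbf{\Omega}}}
\newcommand{\DDer}{\widehat{\mathbf{D}\mathrm{er}}\,}
\newcommand{\DR}{\widehat{\mathrm{DR}}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\GL}{\mathrm{GL}}

\title[Twisted bi-symplectic structures by a Stokes formula]
{Twisted bi-symplectic structures on Koszul Artin-Schelter regular algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

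\begin{document}

\begin{abstract}
Chen, Eshmatov, Eshmatov and Liu proved that a Koszul Artin-Schelter regular
algebra carries a twisted bi-symplectic structure, which induces a twisted
symplectic structure on its derived representation schemes. We give a shorter,
self-contained proof. The 2-form is written as $\frac12\int Y^2$, where $\int$ is
the Frobenius functional of the Koszul dual algebra and $Y$ is covariantly
constant with respect to the universal Maurer-Cartan element. A single Stokes
formula then shows both that the form is closed and that contraction with it is
a chain map.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

Fix a Koszul Artin-Schelter (AS) regular algebra $A$ of dimension $n$. By Reyes,
Rogalski and Zhang \cite[Lemma 1.2]{RRZ}, $A$ is twisted Calabi-Yau: in the
derived category of $A$-bimodules one has
\begin{equation}\label{eq:tCY}
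\mathrm{RHom}_{A^e}(A,A\otimes A)\cong A_\sigma[n],
\end{equation}
where $A_\sigma$ is $A$ with its right action twisted by the Nakayama
automorphism $\sigma$. Chen, Eshmatov, Eshmatov and Liu \cite{CEEL} realized
\eqref{eq:tCY} on the chain level as contraction with a noncommutative 2-form.
Our purpose is to give a simpler proof of their result.

\subsection{}
Let $R=\Omega(A^{\ac})$ be the cobar construction on the Koszul dual coalgebra
of $A$. It is a DG free resolution of $A$, and $\sigma$ lifts to it. The
remaining notation in the following statement is recalled in \S\ref{sect:calculus}.

\begin{theorem}[{\cite[Theorem 1.1]{CEEL}}]\label{thm:first}
There is a $\sigma$-invariant 2-form $\bm\omega\in\Om^2R$ of total degree $n$
whose class in the twisted Karoubi-de Rham complex $\DR^2_\sigma R$ is
annihilated by both differentials $\partial$ and $d$, and for which
\[
\mathbf\Psi\circ\bm\iota_{(-)}\bm\omega:\ \DDer R\longrightarrow\Om^1_\sigma R[n-2]
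\]
is an isomorphism of DG $R$-bimodules.
\end{theorem}

Bi-symplectic structures were introduced by Crawley-Boevey, Etingof and Ginzburg
\cite{CBEG}, and the Calabi-Yau case of the theorem goes back to Chen and
Eshmatov \cite{CE}. Yeung \cite{Yeung} and Pridham \cite{Pridham} treat general
Calabi-Yau DG algebras through negative cyclic homology, but without a twist and
up to quasi-isomorphism. In the twisted case we know of no proof other than that
of \cite{CEEL}.

\subsection{}
Let $V$ be a finite-dimensional vector space, and let $\mathpzc{DRep}_V(A)$ be
the derived moduli stack of representations of $A$ in $V$. Write $\mathbb T$ and
$\mathbb L_\sigma$ for its tangent and twisted cotangent complexes, normalized
as in \S\ref{sect:DRep}.

\begin{theorem}[{\cite[Theorem 1.2]{CEEL}}]\label{thm:second}
The trace of $\bm\omega$ is a twisted symplectic structure on
$\mathpzc{DRep}_V(A)$. That is, it is a closed twisted 2-form, invariant under
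$\sigma$ and $\GL(V)$, and contraction with it is an equivariant isomorphism of
DG modules $\mathbb T\to\mathbb L_\sigma[n]$.
\end{theorem}

\subsection{}
The argument in \cite{CEEL} rests on three term-by-term cancellations. One shows
that the contraction is a chain map (Lemma 2.3 there), one shows that
$\bm\omega$ is closed (Lemma 3.3), and the third repeats the first in matrix
entries (\S5.2). We use the same form $\bm\omega$ but need none of these
computations. We collect the generators of $R$ into one element $X$ and the
generating 1-forms into one element $Y$, both with coefficients in the Frobenius
algebra $A^!$. With $\nabla=\partial+[X,-]$ we have
\[
\nabla Y=0,\qquad \bm\omega=\tfrac12\int Y^2 ,
\]
and Stokes' formula $\partial\int=\int\nabla$ holds after applying any twisted
trace. One choice of trace gives closedness and another gives the chain map
property. Neither the coproduct of $A^{\ac}$ nor the differential of a double
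derivation is ever expanded in a basis.

The ingredients are classical. Quillen \cite{Quillen} used Bianchi identities
and traces in convolution algebras to produce cyclic cocycles, and the formula
for $\bm\omega$ has the shape of the AKSZ form \cite{AKSZ}. The correspondence
between invariant pairings and constant noncommutative symplectic forms is due
to Kontsevich; see \cite{KS,VdBCY}. Integration over a Frobenius algebra is used
for untwisted bi-symplectic forms in \cite[\S1.2]{Pridham}. What we add is the
observation that this formalism absorbs the Nakayama twist at no cost, because
$X$ and $Y$ are fixed by it.

Section \ref{sect:calculus} contains the definitions. Theorem \ref{thm:first} is
proved in \S\ref{sect:AS}, and Theorem \ref{thm:second} is deduced from it in
\S\ref{sect:DRep}. No result of \cite{CEEL} is used.

\begin{convention}
The ground field $k$ has characteristic zero, and Koszul algebras are generated
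by finitely many elements of degree one. Gradings are homological, with
$|\partial|=-1$ and $|d|=1$, and the shift $[n]$ lowers degrees by $n$. Signs
and commutators follow the Koszul rule for the total degree.
\end{convention}

\section{Noncommutative differential calculus}\label{sect:calculus}

In this section $R=k\langle x_1,\dots,x_\ell\rangle$ is any DG free algebra with
a DG automorphism $\sigma$.

\subsection{Differential forms}
Let $\mathbf\Omega^1R$ be the kernel of the product $R\otimes R\to R$. Following
\cite{Yeung,CEEL}, the complex of 1-forms is the cone of the inclusion
$\mathbf\Omega^1R\to R\otimes R$. It is denoted by $\Om^1R[-1]$ in \cite{CEEL},
and we call it $P$. Let $dr\in P$ be the suspension of $r\otimes1-1\otimes r$,
and put
\[
y_0=-1\otimes1\in R\otimes R\subset P,\qquad y_a=dx_a\quad(1\le a\le\ell).
\]
Then $d:R\to P$ is a derivation of degree $1$, the graded bimodule $P$ is free
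on $y_0,\dots,y_\ell$, and the differential of the cone is
\begin{equation}\label{eq:cone}
\partial y_0=0,\qquad \partial(dr)=-d(\partial r)+y_0r-ry_0 .
\end{equation}

The algebra of forms $F=\Om^\bullet R=T_RP$ is free on the $x_a$ and the $y_a$;
it is the extended de Rham algebra of Ginzburg and Schedler \cite{GS}. Extend
$\partial$ and $d$ to derivations of $F$, with $dy_a=0$ for all $a\geq0$. Extend
$\sigma$ by $\sigma(y_0)=y_0$ and $\sigma(dr)=d\sigma(r)$, so that it commutes
with $\partial$ and $d$. The \emph{twisted Karoubi-de Rham complex}
$\DR^\bullet_\sigma R$ is the quotient of $F$ by the span of the twisted
commutators
\[
[f,g]_\sigma=fg-(-1)^{|f||g|}g\,\sigma(f).
\]
Both derivations descend to it, and they anticommute there because
$\partial d+d\partial=[y_0,-]_\sigma$ on $F$. A class annihilated by $\partial$
and $d$ is closed in the negative cyclic sense of \cite{CEEL}, with all higher
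terms equal to zero.

\subsection{Double derivations}
Give $R\otimes R$ the outer bimodule structure. The complex of double
derivations is
\[
P^\vee=\DDer R[1]=\mathrm{Hom}_{R^e}(P,R\otimes R),\qquad
\delta\Theta=\partial\circ\Theta-(-1)^{|\Theta|}\Theta\circ\partial .
\]
It is a DG bimodule through the inner action
$u*(f\otimes g)*v=(-1)^{|u||f|+|v||g|+|u||v|}fv\otimes ug$, namely
$(u*\Theta*v)(p)=(-1)^{|v||p|}u*\Theta(p)*v$. As a graded bimodule it is free on
the elements $D_0,\dots,D_\ell$ defined by $D_a(y_b)=\delta_{ab}\,1\otimes1$.

\subsection{Twisted 1-forms}
Let $\mathbf\Omega^1_\sigma R$ be the kernel of $u\otimes v\mapsto u\sigma(v)$,
and let $P_\sigma=\Om^1_\sigma R[-1]$ be the cone of its inclusion into
$R\otimes R$. Applying $\sigma\otimes\mathrm{id}$ to both terms of the cone
gives an isomorphism of complexes $\mathbf\Psi:P\to P_\sigma$. The bimodule
structure on $P_\sigma$ is
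\begin{equation}\label{eq:action}
u\cdot\mathbf\Psi(p)\cdot v=\mathbf\Psi\big(u\,p\,\sigma(v)\big).
\end{equation}
Thus $P_\sigma$ is free on the $\mathbf\Psi(y_a)$, and Theorem \ref{thm:first}
asks for an isomorphism $P^\vee\to P_\sigma[n]$.

\subsection{Twisted traces and contraction}

\begin{definition}
A \emph{twisted trace} on a DG $F$-bimodule $M$ is a chain map $\tau$ from $M$
to some complex such that $\tau(fm)=(-1)^{|f||m|}\tau(m\,\sigma(f))$ for all
$f\in F$ and $m\in M$.
\end{definition}

We need two examples. The first is the projection
$\pi:F\to\DR^\bullet_\sigma R$. The second, on the outer bimodule $F\otimes F$,
is
\[
c:F\otimes F\to F,\qquad c(f\otimes g)=(-1)^{|f||g|}g\,\sigma(f).
\]
This is a twisted trace because $c(hf\otimes g)$ and $c(f\otimes g\sigma(h))$
both equal $g\sigma(h)\sigma(f)$ up to the Koszul sign.

For $\Theta\in P^\vee$, let $i_\Theta:F\to F\otimes F$ be the derivation that
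vanishes on $R$ and equals $\Theta$ on $P$. The \emph{twisted contraction} is
\[
\bm\iota_\Theta=c\circ i_\Theta .
\]
On a product of 1-forms this is the formula of \cite[\S2.5]{CEEL}, and for
$\sigma=\mathrm{id}$ it is the reduced contraction of \cite{CBEG}. The
definitions give $i_{u*\Theta*v}\alpha=(-1)^{|v||\alpha|}u*(i_\Theta\alpha)*v$
and $c(u*m*v)=u\,c(m)\,\sigma(v)$. Hence
\begin{equation}\label{eq:linear}
\bm\iota_{u*\Theta*v}\,\alpha=(-1)^{|v||\alpha|}\,u\,(\bm\iota_\Theta\alpha)\,\sigma(v).
\end{equation}
So for every 2-form $\alpha\in F$ of degree $n$, the map
$\mathbf\Psi\circ\bm\iota_{(-)}\alpha:P^\vee\to P_\sigma[n]$ is a map of graded
bimodules. Here we write the shift symbol on the right, so that it accounts for
the sign in \eqref{eq:linear} and leaves the differential unchanged.

\begin{remark}\label{rem:conventions}
In \cite{CEEL}, $P_\sigma$ is first given the action that makes $\mathbf\Psi$
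bilinear, and bilinearity of the contraction is then formulated with an extra
$\sigma$ on the right; see the proof of Lemma 2.3 there. We have built this
$\sigma$ into \eqref{eq:action}. Example \ref{ex:plane} shows that it cannot be
dropped. Also, as in \cite{CEEL}, the contraction is computed on the given
$\sigma$-invariant form in $F$; we do not claim that $\bm\iota_\Theta$ factors
through $\pi$.
\end{remark}

\section{AS-regular algebras}\label{sect:AS}

Recall that a connected graded algebra $A$ is \emph{AS-regular} of dimension $n$
if it has global dimension $n$ and $\mathrm{Ext}_A^\bullet(k,A)$ is
one-dimensional and concentrated in cohomological degree $n$. Assume that $A$ is
also Koszul. Let $E=A^!=\bigoplus_iE^i$ be the graded dual of the coalgebra
$A^{\ac}$, with $E^i$ placed in degree $-i$.

\subsection{Frobenius algebras}
The next lemma is due to Smith \cite{Smith}. We include a proof for completeness.

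\begin{lemma}\label{lem:Frobenius}
The algebra $E$ is finite-dimensional and $\dim E^n=1$. If $\lambda:E\to k$ is a
nonzero functional vanishing on $E^i$ for $i\ne n$, then the pairing
$\lambda(e'e)$ is non-degenerate.
\end{lemma}

\begin{proof}
The Koszul complex $A\otimes A^{\ac}$ is a minimal free resolution of $k$, so
$E^i=0$ for $i>n$. Dualizing it, we see that $\mathrm{Ext}_A^\bullet(k,A)$ is the
cohomology of $A\otimes E$. Up to sign, the differential is left multiplication
by the canonical element of $A_1\otimes E^1$.

Put $S=\{e\in E\mid E^1e=0\}$. The elements of $1\otimes S$ are cocycles, while
all coboundaries lie in $A_{>0}\otimes E$. So $S$ embeds in
$\mathrm{Ext}_A^\bullet(k,A)$; thus $S\subset E^n$ and $\dim S\le1$. Clearly
$E^n\subset S$. Finally, let $e\ne0$ be homogeneous, and multiply it on the left
by elements of $E^1$ for as long as the product can be kept nonzero. We end with
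$0\neq e'e\in S=E^n$. Hence $\dim E^n=1$ and $\lambda(e'e)\ne0$.
\end{proof}

Fix such a $\lambda$. By non-degeneracy there is a unique degree-preserving
linear bijection $\nu:E\to E$ with
\begin{equation}\label{eq:nu}
\lambda(ee')=(-1)^{|e||e'|}\lambda(e'\nu(e)).
\end{equation}
Moving two factors to the right one at a time shows that $\nu$ is an algebra
automorphism, and taking $e'=1$ gives $\lambda\circ\nu=\lambda$.

\subsection{The Bianchi identity and Stokes' formula}
Choose a homogeneous basis $e_0=1,e_1,\dots,e_\ell$ of $E$. By definition, the
cobar construction $R=\Omega(A^{\ac})$ is free on generators $x_1,\dots,x_\ell$
of degrees $|x_a|=-|e_a|-1$, and its differential is determined by the
Maurer-Cartan equation
\begin{equation}\label{eq:MC}
\partial X=-X^2,\qquad X=\sum_{a\ge1}x_a\otimes e_a\in R\otimes E
\end{equation}
(see \cite[\S2.2]{LV}). Here and below, tensor products with $E$ are multiplied
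by the rule $(f\otimes e)(m\otimes e')=(-1)^{|e||m|}fm\otimes ee'$, and operators
such as $\partial$, $d$ and $\Theta$ act on the first factor.

Let $\sigma$ be the automorphism of $R$ that acts on the generators by the
inverse transpose of $\nu$. Equivalently, $(\sigma\otimes\nu)X=X$. Applying
$\sigma\otimes\nu$ to \eqref{eq:MC} shows that $\sigma$ commutes with
$\partial$. This is the lift of the Nakayama automorphism used in
\cite[Lemma 3.3]{CEEL}; see also Remark \ref{rem:Nakayama}. Now set
\[
Y=\sum_{a\ge0}y_a\otimes e_a=y_0+dX\in P\otimes E .
\]
Then $|X|=-1$, $|Y|=0$, $dY=0$ and $(\sigma\otimes\nu)Y=Y$.

For a DG $F$-bimodule $M$, define
\[
\nabla=\partial+[X,-]:M\otimes E\to M\otimes E,\qquad
\int:M\otimes E\to M,\quad m\otimes e\mapsto\lambda(e)m .
\]
The operator $\nabla$ satisfies the Leibniz rule, and $\int$ raises degrees by
$n$ and commutes with every operator acting on the first factor. By
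\eqref{eq:cone} and \eqref{eq:MC},
\[
\partial Y=d(X^2)+y_0X-Xy_0=(dX+y_0)X-X(dX+y_0)=-[X,Y].
\]
This is the \emph{Bianchi identity}
\begin{equation}\label{eq:Bianchi}
\nabla Y=0 .
\end{equation}

\begin{lemma}[Stokes' formula]\label{lem:Stokes}
For every twisted trace $\tau$ on $M$ and every $Z\in M\otimes E$,
\[
\tau\int[X,Z]=\tau\int[Y,Z]=0,\qquad\text{and hence}\qquad
\partial\,\tau\int Z=\tau\int\nabla Z .
\]
\end{lemma}

\begin{proof}
For $U=f\otimes e\in F\otimes E$ and $Z=m\otimes e'$, the trace property and
\eqref{eq:nu} give
\begin{align*}
\tau\int UZ&=(-1)^{|e||m|}\lambda(ee')\,\tau(fm)\\
&=(-1)^{|U||Z|+|e'||f|}\lambda(e'\nu(e))\,\tau(m\sigma(f))
=(-1)^{|U||Z|}\,\tau\int Z\cdot(\sigma\otimes\nu)(U).
\end{align*}
By linearity the two ends agree for all homogeneous $U$ and $Z$. Now take $U=X$
and $U=Y$, which are fixed by $\sigma\otimes\nu$.
\end{proof}

\subsection{The twisted bi-symplectic structure}

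\begin{proof}[Proof of Theorem \ref{thm:first}]
Put
\[
\bm\omega=\frac12\int Y^2 .
\]
This is a 2-form of degree $n$ with $d\bm\omega=0$. It is $\sigma$-invariant
because $(\sigma\otimes\nu)Y=Y$ and $\lambda\circ\nu=\lambda$. Stokes' formula
for $\pi$ and the Bianchi identity give
\[
\partial\,\pi(\bm\omega)=\frac12\,\pi\int\nabla(Y^2)=0 ,
\]
so the class of $\bm\omega$ is closed.

Let $\Theta\in P^\vee$. Since $i_\Theta(Y^2)=\Theta(Y)Y+Y\Theta(Y)$, Lemma
\ref{lem:Stokes} for the trace $c$ yields
\begin{equation}\label{eq:contraction}
\bm\iota_\Theta\bm\omega=c\int\Theta(Y)\,Y .
\end{equation}
As $\Theta$ is $R$-bilinear and $\partial Y=-[X,Y]$, we have
\[
(\delta\Theta)(Y)=\partial\big(\Theta(Y)\big)+(-1)^{|\Theta|}\Theta([X,Y])
=\nabla\big(\Theta(Y)\big).
\]
Stokes' formula for $c$ and the Bianchi identity therefore give
\[
\partial(\bm\iota_\Theta\bm\omega)=c\int\nabla\big(\Theta(Y)\,Y\big)
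=c\int(\delta\Theta)(Y)\,Y=\bm\iota_{\delta\Theta}\bm\omega .
\]
Together with \eqref{eq:linear}, this shows that
$\mathbf\Psi\circ\bm\iota_{(-)}\bm\omega:P^\vee\to P_\sigma[n]$ is a map of DG
bimodules.

Finally, $D_a(Y)=(1\otimes1)\otimes e_a$, so \eqref{eq:contraction} reads
\[
\bm\iota_{D_a}\bm\omega=\sum_b(-1)^{|e_a||e_b|}\lambda(e_ae_b)\,y_b .
\]
Only terms with $|e_b|=-n-|e_a|$ occur, so the sign depends on $a$ alone. The
matrix $(\lambda(e_ae_b))$ is invertible by Lemma \ref{lem:Frobenius}. Our map
thus sends a basis of one free bimodule to a basis of the other, and it is an
isomorphism.
\end{proof}

\begin{remark}\label{rem:Nakayama}
The bimodule $P$ is a semi-free resolution of $R$, so $P^\vee$ computes
$\mathrm{RHom}_{R^e}(R,R\otimes R)$. Since $R\to A$ is a quasi-isomorphism, the
theorem reproves \eqref{eq:tCY}. In particular, the automorphism that our
$\sigma$ induces on $A$ is indeed the Nakayama automorphism.
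\end{remark}

\subsection{An example}

\begin{example}[Quantum plane]\label{ex:plane}
Let $A=k\langle x_1,x_2\rangle/(x_2x_1-qx_1x_2)$ with $q\in k^\times$. In $E$ we
have $e_1^2=e_2^2=0$, $e_2e_1=e_3$ and $e_1e_2=-qe_3$; take $\lambda(e_3)=1$.
Then $\partial x_3=qx_1x_2-x_2x_1$, the automorphism $\sigma$ sends
$(x_1,x_2,x_3)$ to $(q^{-1}x_1,qx_2,x_3)$, and
\[
\bm\omega=\tfrac12\,(y_0y_3+y_3y_0+q\,y_1y_2-y_2y_1).
\]
Contraction sends $D_0,D_1,D_2,D_3$ to $y_3,\,qy_2,\,-y_1,\,y_0$.

For $q\ne1$ the twist in \eqref{eq:action} is indispensable. Tensor $P$ over
$R^e$ with the one-dimensional bimodule on which $x_1$ acts as $1$ and $x_2,x_3$
act as $0$. The only differential that remains is $y_3\mapsto(1-q)y_2$, so the
homology lies in degrees $0$ and $1$. The same operation applied to $P^\vee$
gives the dual complex, with homology in degrees $0$ and $-1$. Hence
$P^\vee\not\cong P[2]$.
\end{example}

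\section{Derived representation schemes}\label{sect:DRep}

\subsection{Van den Bergh's functor}
We recall the standard constructions from \cite{VdBNCHam,BKR,Yeung}. Fix a basis
of $V$. The commutative DG algebra $R_V$ is freely generated by the entries
$(x_a)_{ij}$ of generic matrices, with $\partial r_{ij}=(\partial r)_{ij}$, and
$\mathpzc{DRep}_V(A)=[\mathrm{Spec}\,R_V/\GL(V)]$. Van den Bergh's functor takes
a DG $R$-bimodule $M$ to the $\GL(V)$-equivariant DG $R_V$-module $M_V$
generated by symbols $m_{ij}$, linear in $m\in M$, subject to
\[
(umv)_{ij}=\sum_{s,t}u_{is}m_{st}v_{tj},\qquad \partial m_{ij}=(\partial m)_{ij}.
\]
It commutes with shifts, and the entries of a basis of $M$ form a basis of
$M_V$. As in the proof of \cite[Theorem 1.2]{CEEL}, put
\[
\mathbb L=P_V,\qquad \mathbb T=(P^\vee)_V,\qquad \mathbb L_\sigma=(P_\sigma)_V .
\]
By \eqref{eq:cone}, $\mathbb L$ is the cone of the map
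$\Omega^1(R_V)\to R_V\otimes\mathfrak{gl}(V)^\vee$ dual to the infinitesimal
conjugation action. It is therefore the cotangent complex of the quotient stack,
raised by one degree. The module $\mathbb T$ is its dual under the pairing
$\Theta_{ij}(p_{st})=\Theta(p)'_{sj}\Theta(p)''_{it}$, where
$\Theta(p)=\Theta(p)'\otimes\Theta(p)''$. In particular $(D_a)_{ij}$ is dual to
$(y_a)_{ji}$. The twisted cotangent complex is by definition $\mathbb L_\sigma$.

\subsection{Twisted symplectic structure}
Let $\partial$, $d$ and $\sigma$ act entrywise on the $(x_a)_{ij}$ and
$(y_a)_{ij}$. Following \cite[\S5.1]{CEEL}, twisted forms are obtained from the
tensor algebra $T_{R_V}\mathbb L$ by imposing
\begin{equation}\label{eq:twistedcomm}
\alpha\beta=(-1)^{|\alpha||\beta|}\beta\,\sigma(\alpha)
\qquad(\alpha\in R_V\text{ or }\mathbb L,\quad\beta\in\mathbb L).
\end{equation}
More precisely, $\Omega^\bullet_\sigma$ is the largest quotient in which
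\eqref{eq:twistedcomm} holds and on which $\partial$ and $d$ define derivations.

Consider a 2-form written as a sum of products $\alpha\beta$ of $k$-linear
combinations of the $(y_a)_{ij}$. Its contraction, as defined in
\cite[\S5.2]{CEEL}, is the $R_V$-linear map $\mathbb T\to\mathbb L_\sigma[n]$
given by
\begin{equation}\label{eq:commcontraction}
\xi\longmapsto\sum\Big(\xi(\alpha)\,\Psi(\beta)
+(-1)^{|\alpha||\beta|}\,\xi(\beta)\,\Psi(\sigma\alpha)\Big),
\qquad \Psi\big((y_a)_{ij}\big)=(\mathbf\Psi y_a)_{ij}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:second}]
For $f\in F$ put $\Tr f=\sum_if_{ii}$, and let $\omega=\Tr\,\bm\omega$. This
form has degree $n$ and is invariant under $\sigma$ and $\GL(V)$. It has
constant coefficients, so $d\omega=0$. By \eqref{eq:twistedcomm}, $\Tr$
annihilates the twisted commutator of any two 1-forms. Such commutators span all
twisted commutators in $\Om^2R$, because
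\[
[fg,h]_\sigma=[f,gh]_\sigma+(-1)^{|f|(|g|+|h|)}[g,h\sigma(f)]_\sigma .
\]
So $\Tr$ induces a chain map $\DR^2_\sigma R\to\Omega^2_\sigma$, and
$\partial\omega=0$ by Theorem \ref{thm:first}.

Applying Van den Bergh's functor to the isomorphism of Theorem \ref{thm:first}
gives an equivariant isomorphism of DG modules
$\mathbb T\to\mathbb L_\sigma[n]$. It remains to identify this map with the
contraction of $\omega$, and it suffices to do so on the basis $(D_a)_{ij}$. For
any two generators $y_b$ and $y_{b'}$ we have
\[
\bm\iota_{D_a}(y_by_{b'})=\delta_{ab}\,y_{b'}
+(-1)^{|y_b||y_{b'}|}\delta_{ab'}\,\sigma(y_b).
\]
The $(i,j)$ entry of the image of this element under $\mathbf\Psi$ is exactly
the value of \eqref{eq:commcontraction} at $\xi=(D_a)_{ij}$ for the form
$\Tr(y_by_{b'})=\sum_{s,t}(y_b)_{st}(y_{b'})_{ts}$. Since $\bm\omega$ is a
$k$-linear combination of the products $y_by_{b'}$, the two maps agree. Being
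equivariant, the isomorphism also restricts to one between the
$\GL(V)$-invariant subcomplexes.
\end{proof}

\end{document}
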